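# Weak content, semicontent and content algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Epstein and Shapiro proved that a faithfully flat weak content algebra is semicontent over a Noetherian ring, and is a content algebra over an Artinian ring. We prove the first statement over every commutative ring. The second fails in general, which settles a question going back to Rush (1978), and we determine exactly the Noetherian rings over which it holds. The main tool is a necessary and sufficient condition on closed fibers for the Dedekind–Mertens formula. We also prove that content algebras are closed under composition, and we extend the Heinzer–Huneke bound on the Dedekind–Mertens exponent to all faithfully flat Ohm–Rush algebras with geometrically integral closed fibers.

## 1. Introduction

All rings are commutative with identity. For an $R$-algebra $S$ and $f\in S$, the *content* $c(f)$ is the intersection of all ideals $\mathfrak a\subseteq R$ with $f\in\mathfrak aS$. The algebra is *Ohm–Rush* if $f\in c(f)S$ for all $f$. In that case $f\in\mathfrak aS$ if and only if $c(f)\subseteq\mathfrak a$. Moreover $c(f)$ is finitely generated, $c(f+g)\subseteq c(f)+c(g)$, and $c(fg)\subseteq c(f)c(g)$. An algebra that is free as a module is Ohm–Rush, and $c(f)$ is generated by the coordinates of $f$.

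A faithfully flat Ohm–Rush algebra is called

* a *weak content algebra* [Ru] if $\sqrt{c(fg)}=\sqrt{c(f)c(g)}$ for all $f,g$;
* a *semicontent algebra* [ES1] if $c(fg)_\Sigma=c(g)_\Sigma$ whenever $\Sigma\subseteq R$ is a multiplicative set with $c(f)_\Sigma=R_\Sigma$;
* a *content algebra* [OR] if for all $f,g$ there is $n\ge1$ for which the Dedekind–Mertens formula $c(f)^nc(g)=c(f)^{n-1}c(fg)$ holds;
* *residually McCoy* [E] if, whenever $\mathfrak a$ is an ideal with $fg\in\mathfrak aS$ and $g\notin\mathfrak aS$, there is $r\in R\setminus\mathfrak a$ with $r\,c(f)\subseteq\mathfrak a$.

### Previous results

Content implies semicontent, which implies weak content [ES1, Proposition 2.6]. Rush [Ru] proposed power series rings over Noetherian rings as examples of weak content algebras that need not be content algebras. Epstein and Shapiro [ES0] showed that these are in fact content algebras. They then asked whether either implication is reversible, and whether the content property is transitive [ES1, §5]. Epstein [E] records both reverse implications as open.

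The best positive results known to us, for faithfully flat algebras, are the following.

* Weak content implies semicontent if $R$ is Noetherian or $R\to S$ satisfies incomparability [ES2, Corollary 4.3, Proposition 4.13].
* Weak content implies content if $R$ is Artinian [ES2, Theorem 4.16] or a Prüfer domain [ES1, Proposition 4.7].
* Semicontent implies residually McCoy if $R$ is locally Noetherian, or more generally has the "fidel (A)" property at every prime [E].
* The exponent $n$ can be taken to be the maximal local number of generators of $c(g)$ when $S=R[X]$ (Heinzer–Huneke [HH]), and when $S=R[[X]]$ with $R$ Noetherian [ES0].

### New results

Our first theorem removes all hypotheses on the base ring from the first and third of these results.

**Theorem A.** *For a faithfully flat Ohm–Rush algebra $S$ over any ring $R$, the following are equivalent.*

1. *$S$ is a weak content algebra.*
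2. *For all $f,g\in S$ there is $n$ with $c(f)^nc(g)\subseteq c(fg)$.*
3. *$S$ is a semicontent algebra.*
4. *$S$ is residually McCoy.*

These conditions do not imply the content property, even for a quadratic étale extension of a one-dimensional Noetherian local domain.

**Example 1.1.** Let $R=\mathbb Z_{(3)}[3i]\subset \mathcal O=\mathbb Z_{(3)}[i]$. The primes of $R$ are $0$ and $(3,3i)R=3\mathcal O$, with residue fields $\mathbb Q(i)$ and $\mathbb F_3$. In neither field is $2$ a square. So the free algebra $S=R[\sqrt2]$ is a weak content algebra, by criterion (F) in §2. Put $f=3\sqrt2+3i$ and $g=3\sqrt2-3i$. Then $c(f)=c(g)=3\mathcal O$ and $fg=27$. For every $n\geq1$,
$$c(f)^nc(g)=3^{n+1}\mathcal O,\qquad c(f)^{n-1}c(fg)\subseteq3^{n+2}\mathcal O .$$
Hence $S$ is not a content algebra.

The cause is the residue field extension in $R\subset\mathcal O$. The following definition captures this phenomenon in general. An *overring* of a domain is a ring between it and its fraction field.

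**Definition.** Let $\mathfrak m$ be a maximal ideal of $R$. A *test field at $\mathfrak m$* is an $R$-algebra isomorphic to $B/\mathfrak n$, where $\mathfrak p\subseteq\mathfrak m$ is a prime, $B$ is an overring of $R/\mathfrak p$ of finite type over $R$, and $\mathfrak n\supseteq\mathfrak mB$ is a maximal ideal of $B$.

By the Nullstellensatz, test fields at $\mathfrak m$ are finite over $R/\mathfrak m$. The field $R/\mathfrak m$ is itself a test field.

If $R$ is Noetherian and $\operatorname{ht}\mathfrak m=1$, a *branch field at $\mathfrak m$* is the residue field at a maximal ideal of the normalization of $(R/\mathfrak p)_{\mathfrak m}$, for some minimal prime $\mathfrak p\subset\mathfrak m$. An algebra $D$ over a field $k$ is *geometrically integral* if $\bar k\otimes_kD$ is a domain, or equivalently if $E\otimes_kD$ is a domain for every finite extension $E/k$.

A *valuation* on a ring $R$ will mean a map $v:R\to\Gamma_{\ge0}\cup\{\infty\}$, with $\Gamma$ a totally ordered abelian group, such that $v(0)=\infty$, $v(1)=0$, $v(xy)=v(x)+v(y)$ and $v(x+y)\ge\min(v(x),v(y))$. For a finitely generated ideal $I$, put $v(I)=\min_{x\in I}v(x)$.

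**Theorem B.** *For a faithfully flat Ohm–Rush algebra $S$ over any ring $R$, the following are equivalent.*

1. *$S$ is a content algebra.*
2. *For all $f,g\in S$, the ideal $c(fg)$ is a reduction of $c(f)c(g)$.*
3. *$v(c(fg))=v(c(f))+v(c(g))$ for all $f,g\in S$ and all valuations $v$ on $R$.*
4. *$E\otimes_RS$ is a domain for every test field $E$ at every maximal ideal.*

*If $R$ is Noetherian, these are also equivalent to:*

5. *For every maximal ideal $\mathfrak m$:*
   * *if $\operatorname{ht}\mathfrak m=0$, then $S/\mathfrak mS$ is a domain;*
   * *if $\operatorname{ht}\mathfrak m=1$, then $E\otimes_RS$ is a domain for every branch field $E$ at $\mathfrak m$;*
   * *if $\operatorname{ht}\mathfrak m\ge2$, then $S/\mathfrak mS$ is geometrically integral over $R/\mathfrak m$.*

This gives the exact range of the Artinian theorem of [ES2] among Noetherian rings.

**Theorem C.** *Let $R$ be Noetherian. Every faithfully flat weak content $R$-algebra is a content algebra if and only if both of the following hold.*

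* *At each maximal ideal $\mathfrak m$ of height one, every branch field equals $R/\mathfrak m$.*
* *At each maximal ideal $\mathfrak m$ of height at least two, $R/\mathfrak m$ is algebraically closed.*

*Otherwise there is a counterexample that is finitely presented as an algebra and free as a module.*

Thus the two notions agree over every finitely generated algebra over an algebraically closed field. In particular, the Ananyan–Hochster extensions shown to be semicontent in [ES2, Corollary 4.5] are content algebras. The notions differ over $\mathbb Z[x]$ and over $\mathbb R[x,y]$.

**Theorem D.** *Let $S$ be a faithfully flat Ohm–Rush $R$-algebra. Assume one of the following.*

* *(a) $S/\mathfrak mS$ is geometrically integral over $R/\mathfrak m$ for every maximal ideal $\mathfrak m$.*
* *(b) $R$ is Noetherian and normal, and $S$ is a content algebra.*

*If $f,g\in S$ and $c(g)$ is locally generated by $r\ge1$ elements, then*
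$$c(f)^rc(g)=c(f)^{r-1}c(fg).$$

Part (a) contains the bounds of [HH] and [ES0] quoted above. It also applies to $R\to R\otimes_kD$, for any algebra $R$ and any geometrically integral algebra $D$ over a field $k$.

**Corollary E.** *A composition of content algebras is a content algebra. A faithfully flat Ohm–Rush $R$-algebra $S$ is a content algebra if $S_{\mathfrak m}$ is a content $R_{\mathfrak m}$-algebra for every maximal ideal $\mathfrak m$.*

The first assertion answers the transitivity question of [ES1]. The second was proved for semilocal $R$ in [ES2, Proposition 3.4] and left open there in general.

Extending valuations by Gauss's lemma is classical. Geometrically integral fibers appear in Hochster and Jeffries' study of the extension of prime ideals [HJ], where a single closed fiber suffices in certain graded cases. The argument in §6 is a standard Koszul argument of Castelnuovo–Mumford type. The link between the polynomial Dedekind–Mertens formula and Segre products appears in [CVV, BG].

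## 2. Obstructions and the proof of Theorem A

Throughout this section, $S$ is a faithfully flat Ohm–Rush $R$-algebra, and $\kappa(\mathfrak p)$ denotes the residue field at a prime $\mathfrak p$.

Rush [Ru, Theorem 1.2] proved that an Ohm–Rush algebra satisfies the weak content identity if and only if each $\mathfrak pS$ is prime or the unit ideal. In our setting $S/\mathfrak pS$ is nonzero and torsion-free over $R/\mathfrak p$, so his result reads:

> **(F)** $S$ is a weak content algebra if and only if $\kappa(\mathfrak p)\otimes_RS$ is a domain for every prime $\mathfrak p$.

A *triple* $(I,J,K)$ will mean three finitely generated ideals of $R$ with $K\subseteq IJ$. The triple of $f,g\in S$ is $(c(f),c(g),c(fg))$.

**Definition.** Let $E$ be an $R$-algebra that is a field. An *obstruction over $E$* for a triple $(I,J,K)$ consists of $R$-linear maps
$$\lambda:I\to E,\qquad\mu:J\to E,\qquad\theta:IJ\to E$$
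such that $\lambda\ne0$, $\mu\ne0$, $\theta(K)=0$, and $\theta(xy)=\lambda(x)\mu(y)$ for all $x\in I$ and $y\in J$.

Let $\mathfrak a$ be an ideal and $\lambda:\mathfrak a\to N$ an $R$-linear map. By flatness, $\mathfrak aS\cong\mathfrak a\otimes_RS$. So for $h=\sum a_is_i$ with $a_i\in\mathfrak a$ and $s_i\in S$, the element
$$h_\lambda=\sum\lambda(a_i)\otimes s_i\in N\otimes_RS$$
does not depend on the chosen expression for $h$.

**Lemma 2.1.** *$h_\lambda=0$ if and only if $\lambda(c(h))=0$.*

*Proof.* By flatness, the kernel of $\lambda\otimes1:\mathfrak aS\to N\otimes_RS$ is $(\ker\lambda)S$. It contains $h$ if and only if $c(h)\subseteq\ker\lambda$. ∎

**Lemma 2.2.** *If $E\otimes_RS$ is a domain, then the triple of any $f,g\in S$ has no obstruction over $E$.*

*Proof.* Suppose $(\lambda,\mu,\theta)$ is an obstruction. Write $f=\sum a_is_i$ and $g=\sum b_jt_j$ with $a_i\in c(f)$ and $b_j\in c(g)$. Then
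$$f_\lambda\, g_\mu=\sum_{i,j}\theta(a_ib_j)\otimes s_it_j=(fg)_\theta .$$
By Lemma 2.1, both factors on the left are nonzero and the right side is zero. This is a contradiction. ∎

**Proof of Theorem A.** Write $(I,J,K)$ for the triple of $f,g$.

(1)⇒(2). Let $\mathfrak p$ lie in the support of the finitely generated module $J/K$. By Nakayama's lemma, $\kappa(\mathfrak p)\otimes_R J/K\ne0$. So there is a nonzero $R$-linear map $\mu:J\to\kappa(\mathfrak p)$ with $\mu(K)=0$.

Let $\lambda:I\to\kappa(\mathfrak p)$ be the canonical map, and let $\theta=\mu|_{IJ}$. Then $\theta(xy)=\lambda(x)\mu(y)$ and $\theta(K)=0$. By (F) and Lemma 2.2 these maps do not form an obstruction. Hence $\lambda=0$, that is, $I\subseteq\mathfrak p$.

It follows that $I\subseteq\sqrt{\operatorname{ann}(J/K)}$. Since $I$ is finitely generated, $I^nJ\subseteq K$ for some $n$.

(2)⇒(3). Localize the inclusions $I^nJ\subseteq K\subseteq J$ at $\Sigma$.

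(2)⇒(4). Suppose $fg\in\mathfrak aS$ and $g\notin\mathfrak aS$. Then $K\subseteq\mathfrak a$ and $J\not\subseteq\mathfrak a$. By (2) there is a least $n\ge1$ with $I^nJ\subseteq\mathfrak a$. Any $r\in I^{n-1}J\setminus\mathfrak a$ satisfies $rI\subseteq\mathfrak a$.

(3)⇒(1) and (4)⇒(1). Let $\mathfrak p$ be prime, with $fg\in\mathfrak pS$ and $g\notin\mathfrak pS$. Under (3), the inequality $K_{\mathfrak p}\ne J_{\mathfrak p}$ forces $I\subseteq\mathfrak p$. Under (4), we have $rI\subseteq\mathfrak p$ for some $r\notin\mathfrak p$, so again $I\subseteq\mathfrak p$. Thus $f\in\mathfrak pS$, and $\mathfrak pS$ is prime. ∎

## 3. Test fields

This section concerns only the ring $R$. For a triple $(I,J,K)$ and $n\ge1$, put
$$Q_n=I^nJ/I^{n-1}K .$$

**Lemma 3.1.** *Suppose that for each maximal ideal $\mathfrak m$ there is $n$ with $(Q_n)_{\mathfrak m}=0$. Then $Q_n=0$ for some $n$.*

*Proof.* The modules $Q_n$ are finitely generated, and their annihilators form an ascending chain. By hypothesis, the union of this chain lies in no maximal ideal. So it contains $1$. ∎

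**Proposition 3.2.** *If $(I,J,K)$ has no obstruction over any test field at $\mathfrak m$, then $(Q_n)_{\mathfrak m}=0$ for some $n$.*

*Proof.* Write $I=(a_1,\dots,a_s)$ with $s\geq 1$, and fix $a\in\{a_1,\dots,a_s\}$. Consider the blowup chart
$$B=R[a_1/a,\dots,a_s/a]=\bigcup_{n\ge1}a^{-n}I^n\subseteq R[1/a]$$
and its ideals
$$L=\bigcup_{n\ge1}a^{-n}I^{n-1}K\ \subseteq\ JB=\bigcup_{n\ge1}a^{-n}I^nJ .$$
All three unions are ascending. We claim that
$$JB=L+\mathfrak mJB.\tag{1}$$

Suppose not. Then $JB/(L+\mathfrak mJB)$ is a nonzero finitely generated $B/\mathfrak mB$-module, so it has a simple quotient. This gives a maximal ideal $\mathfrak n\supseteq\mathfrak mB$ and a $B$-linear surjection $\pi:JB\to E=B/\mathfrak n$ with $\pi(L)=0$. For $x\in I$, $y\in J$ and $z\in IJ$, define
$$\lambda(x)=x/a+\mathfrak n,\qquad\mu(y)=\pi(y/1),\qquad\theta(z)=\pi(z/a).$$
We have $\lambda(a)=1$, and $\mu\ne0$ because $J$ generates $JB$. Also $\theta(K)=0$, and $\theta(xy)=\lambda(x)\mu(y)$ by $B$-linearity. So these maps form an obstruction over $E$.

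To see that $E$ is a test field, choose a minimal prime $\mathfrak q\subseteq\mathfrak n$ of $B$, with contraction $\mathfrak p\subseteq\mathfrak m$ in $R$. The element $a$ is a nonzerodivisor of $B$, so $a\notin\mathfrak q$. Hence the domain $B/\mathfrak q$ is generated over $R/\mathfrak p$ by the fractions $\bar a_j/\bar a$. It is therefore an overring of finite type, and $E$ is a test field at $\mathfrak m$. This contradiction proves (1).

Apply (1) to each of finitely many generators of $J$ and clear denominators. For all large $e$ we obtain
$$a^eJ\subseteq I^{e-1}K+\mathfrak mI^eJ .$$
Choose one $e\ge1$ that works for all of $a_1,\dots,a_s$, and set $n=se$. Then $I^n=\sum_ia_i^eI^{n-e}$, so $I^nJ\subseteq I^{n-1}K+\mathfrak mI^nJ$. Thus $Q_n=\mathfrak mQ_n$, and Nakayama's lemma gives $(Q_n)_{\mathfrak m}=0$. ∎

We will use the fact that every local domain is dominated by a valuation ring of its fraction field [M, Theorem 10.2].

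**Proposition 3.3.** *Let $R$ be Noetherian, let $\mathfrak m$ be a maximal ideal, and put $k=R/\mathfrak m$.*

1. *If $\operatorname{ht}\mathfrak m=0$, the only test field at $\mathfrak m$ is $k$.*
2. *If $\operatorname{ht}\mathfrak m=1$, every branch field at $\mathfrak m$ is a test field, and every test field at $\mathfrak m$ embeds over $k$ in a branch field.*
3. *If $\operatorname{ht}\mathfrak m\ge2$, every finite extension of $k$ is a test field at $\mathfrak m$.*

*Proof.* (1) In the definition of a test field we must have $\mathfrak p=\mathfrak m$, so $B=k$.

(2) The choice $\mathfrak p=\mathfrak m$ gives only $k$, which embeds in every branch field. Let $\mathfrak p\subsetneq\mathfrak m$, and let $\bar A$ be the normalization of $A=(R/\mathfrak p)_{\mathfrak m}$. By the Krull–Akizuki theorem [M, Theorem 11.7], $\bar A$ is a Dedekind domain whose residue fields at maximal ideals are finite over $k$.

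Given such a residue field $\bar A/\mathfrak M$, adjoin to $R/\mathfrak p$ lifts in $\bar A$ of a $k$-basis. The resulting overring $B$ surjects onto $\bar A/\mathfrak M$, which is therefore a test field.

Conversely, let $B/\mathfrak n$ be a test field arising from $\mathfrak p$. Choose a valuation overring $\mathcal O$ dominating $B_{\mathfrak n}$. It dominates $A$, so it contains $\bar A$ and dominates $\bar A_{\mathfrak M}$ for some maximal ideal $\mathfrak M$. Since $\bar A_{\mathfrak M}$ is a valuation ring of the same field, $\mathcal O=\bar A_{\mathfrak M}$. Hence $B/\mathfrak n$ embeds in $\bar A/\mathfrak M$.

(3) After factoring out a suitable minimal prime, we may assume that $R$ is a domain. Every finite extension is a tower of simple extensions. By induction, it therefore suffices to prove the following statement:

> For $\alpha$ algebraic over $k$, there are an overring $B$ of finite type and a maximal ideal $\mathfrak n\supseteq\mathfrak mB$ of height at least two with $B/\mathfrak n\cong k(\alpha)$ over $k$.

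Choose $x,y\in\mathfrak m$ forming part of a system of parameters of $R_{\mathfrak m}$, and put $B=R[y/x]$. Suppose $\sum_{j=0}^dh_jT^j\in R[T]$ vanishes at $y/x$. Then $\sum_j h_jx^{d-j}y^j=0$. Parameters are analytically independent [M, Theorem 14.5], so every $h_j$ lies in $\mathfrak m$. Consequently $B/\mathfrak mB\cong k[T]$.

Let $\mathfrak n$ be the kernel of $B\to k[T]\to k(\alpha)$. The chain of primes $0\subsetneq\mathfrak mB\subsetneq\mathfrak n$ shows that $\operatorname{ht}\mathfrak n\ge2$. ∎

## 4. Proofs of Theorem B and Corollary E

**Proof of Theorem B.** Write $(I,J,K)$ for the triple of $f,g$.

(1)⇒(2). Multiplying $I^nJ=I^{n-1}K$ by $J^{n-1}$ gives $(IJ)^n=(IJ)^{n-1}K$. This says that $K$ is a reduction of $IJ$.

(2)⇒(3). If $v(IJ)<\infty$, apply $v$ to $(IJ)^n=(IJ)^{n-1}K$ and cancel. If $v(IJ)=\infty$, then $v(K)=\infty$ because $K\subseteq IJ$. In both cases $v(K)=v(IJ)=v(I)+v(J)$.

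(3)⇒(4). Let $E=B/\mathfrak n$ be a test field, with $B$ an overring of $R/\mathfrak p$. Choose a valuation ring $(\mathcal O,\mathfrak M)$ of $\kappa(\mathfrak p)$ dominating $B_{\mathfrak n}$, and put $S_{\mathcal O}=\mathcal O\otimes_RS$. By faithful flatness, $E\otimes_RS$ is a nonzero subring of $S_{\mathcal O}/\mathfrak MS_{\mathcal O}$. So it suffices to show that $\mathfrak MS_{\mathcal O}$ is prime.

For an ideal $\mathfrak b\subseteq\mathcal O$ and $h\in S$, Lemma 2.1 applied to $R\to\mathcal O/\mathfrak b$ gives
$$1\otimes h\in\mathfrak bS_{\mathcal O}\iff c(h)\mathcal O\subseteq\mathfrak b.\tag{2}$$

Let $\varphi,\psi\in S_{\mathcal O}\setminus\mathfrak MS_{\mathcal O}$. Clearing denominators, we find $d\in R\setminus\mathfrak p$ and $f,g\in S$ with $d\varphi=1\otimes f$ and $d\psi=1\otimes g$. Since $S_{\mathcal O}$ is flat over $\mathcal O$, the element $d$ is a nonzerodivisor on it. Hence $1\otimes f$ lies in $dS_{\mathcal O}$ but not in $d\mathfrak MS_{\mathcal O}$. By (2), $c(f)\mathcal O=d\mathcal O$. Likewise $c(g)\mathcal O=d\mathcal O$.

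Apply the hypothesis to the valuation on $R$ induced by $R\to\mathcal O$. It gives $c(fg)\mathcal O=d^2\mathcal O$. By (2), the element $d^2\varphi\psi=1\otimes fg$ does not lie in $d^2\mathfrak MS_{\mathcal O}$. Thus $\varphi\psi\notin\mathfrak MS_{\mathcal O}$.

(4)⇒(1). By Lemma 2.2, $(I,J,K)$ has no obstruction over any test field. Proposition 3.2 and Lemma 3.1 give $Q_n=0$ for some $n$. This is the Dedekind–Mertens formula.

(4)⇔(5) for Noetherian $R$. This follows from Proposition 3.3, because an embedding $E\subseteq E'$ of fields over $R$ induces an embedding $E\otimes_RS\subseteq E'\otimes_RS$. ∎

**Proof of Corollary E.** Let $R\to S$ and $S\to S'$ be content algebras. The composite is faithfully flat. Let $h\in S'$ and write $c_{S'/S}(h)=(f_1,\dots,f_m)$. For an ideal $\mathfrak a\subseteq R$,
$$h\in\mathfrak aS'\iff c_{S'/S}(h)\subseteq\mathfrak aS\iff\sum_ic_{S/R}(f_i)\subseteq\mathfrak a .$$
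So $S'$ is Ohm–Rush over $R$, with $c_{S'/R}(h)=\sum_ic_{S/R}(f_i)$, as already noted in [ES1, §3].

Let $v$ be a valuation on $R$, and put $w(f)=v(c_{S/R}(f))$ for $f\in S$. Condition (3) of Theorem B gives $w(fg)=w(f)+w(g)$. The other axioms of a valuation follow from $c(0)=0$, $c(1)=R$ and $c(f+g)\subseteq c(f)+c(g)$. Thus $w$ is a valuation on $S$, and
$$v(c_{S'/R}(h))=\min_i w(f_i)=w(c_{S'/S}(h)).$$
By Theorem B applied to $S\to S'$ and $w$, the right side takes products to sums. So $R\to S'$ satisfies condition (3) of Theorem B, and is a content algebra.

For the second assertion, recall that content in a flat Ohm–Rush algebra commutes with localization [OR, Theorem 3.1]. Hence the triple of any $f,g\in S$ satisfies the hypothesis of Lemma 3.1. ∎

## 5. The rings over which weak content implies content

**Proposition 5.1.** *Let $R$ be any ring.*

1. *Suppose that at every maximal ideal $\mathfrak m$ the only test field is $R/\mathfrak m$. Then every faithfully flat weak content $R$-algebra is a content algebra.*
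2. *Suppose that some maximal ideal $\mathfrak m$ is the radical of a finitely generated ideal and has a test field $E\ne R/\mathfrak m$. Then there is a finitely presented weak content $R$-algebra, free and nonzero as a module, that is not a content algebra.*

*Proof.* Part (1) follows from (F) and Theorem B.

For (2), write $\mathfrak m=\sqrt{(a_1,\dots,a_s)}$ and $k=R/\mathfrak m$. Choose $\alpha\in E\setminus k$, and let $P\in R[T]$ be a monic lift of its minimal polynomial $\bar P\in k[T]$. Put
$$S=R[T,Y_1,\dots,Y_s]\big/\big(P(T)-a_1Y_1-\dots-a_sY_s\big).$$
This algebra is free of rank $\deg P\ge2$ over $R[Y_1,\dots,Y_s]$. It is therefore free and nonzero over $R$, and so is faithfully flat and Ohm–Rush.

At a prime $\mathfrak p\ne\mathfrak m$, some $a_i$ is invertible in $\kappa(\mathfrak p)$. Eliminating $Y_i$ shows that the fiber is a polynomial ring over $\kappa(\mathfrak p)$. The fiber at $\mathfrak m$ is $k(\alpha)[Y_1,\dots,Y_s]$. By (F), $S$ is a weak content algebra.

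However, $E\otimes_RS=(E[T]/(\bar P))[Y_1,\dots,Y_s]$ is not a domain, since $\bar P$ has degree at least two and a root in $E$. By Theorem B, $S$ is not a content algebra. ∎

**Proof of Theorem C.** By Proposition 3.3, the two stated conditions say exactly that at each maximal ideal $\mathfrak m$ the only test field is $R/\mathfrak m$. All ideals of $R$ are finitely generated, so Proposition 5.1 gives both directions. ∎

**Example 5.2.** Over $R=\mathbb R[x,y]$ the construction gives the smooth semicontent algebra
$$S=R[t,u,v]/(t^2+1-xu-yv).$$
For $f=x+ty$ and $g=x-ty$ we have $fg=x^2+y^2-xy^2u-y^3v$. Hence
$$c(f)=c(g)=(x,y),\qquad c(fg)=(x^2+y^2,\ xy^2,\ y^3).$$
Every form of degree $n+1$ in $c(f)^{n-1}c(fg)$ is divisible by $x^2+y^2$. So this ideal never equals $c(f)^nc(g)=(x,y)^{n+1}$.

Proposition 5.1 gives a complete answer for all rings whose maximal ideals are radicals of finitely generated ideals. We do not classify the remaining rings. The next result shows that the finiteness hypothesis in Proposition 5.1(2) cannot be omitted, since $\mathbb C$ is a test field of $\mathbb R[x_1,x_2,\dots]$ at the ideal $(x_1,x_2,\dots)$.

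**Proposition 5.3.** *Let $R=A[x_1,x_2,\dots]$ be a polynomial ring in infinitely many variables over any ring $A$. Every faithfully flat weak content $R$-algebra $S$ is a content algebra.*

*Proof.* The triple $(I,J,K)$ of $f,g\in S$ is extended from a triple $(I_0,J_0,K_0)$ of some subring $R_0=A[x_1,\dots,x_m]$. Suppose $I^nJ\ne I^{n-1}K$ for all $n$. Then the same holds for $(I_0,J_0,K_0)$. By Lemma 3.1 and Proposition 3.2, this triple has an obstruction over a test field $E$ of $R_0$.

Since $E$ is a finitely generated $R_0$-algebra, we can use the remaining variables to extend $R_0\to E$ to a surjection $R\to E$. By flatness $I=R\otimes_{R_0}I_0$, and similarly for $J$ and $IJ$. So the obstruction extends $R$-linearly to an obstruction for $(I,J,K)$ over $E$. But $E$ is now a residue field of $R$, which contradicts (F) and Lemma 2.2. ∎

## 6. The exponent

**Lemma 6.1.** *Let $U,V$ be nonzero finite-dimensional vector spaces over an algebraically closed field, with $r=\dim V$. Let $W\subseteq U\otimes V$ be a subspace such that $(\lambda\otimes\mu)(W)\ne0$ for all nonzero $\lambda\in U^*$ and $\mu\in V^*$. Then the multiplication map*
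$$\operatorname{Sym}^{r-1}U\otimes W\longrightarrow\operatorname{Sym}^rU\otimes V$$
*is surjective.*

*Proof.* Let $X=\operatorname{Proj}(\operatorname{Sym}U)\times\operatorname{Proj}(\operatorname{Sym}V)=\mathbb P^m\times\mathbb P^{r-1}$. By hypothesis, the sections in $W\subseteq H^0(X,\mathcal O_X(1,1))$ have no common zero. So their Koszul complex is exact. Twisted by $\mathcal O_X(r,1)$, it reads
$$\cdots\to C_2\to C_1\to C_0\to0,\qquad C_j=\textstyle\bigwedge^jW\otimes\mathcal O_X(r-j,1-j).$$
The map in the statement is $H^0(C_1)\to H^0(C_0)$.

We claim that $H^j(C_{j+1})=0$ for all $j\ge1$. The sheaf $C_{j+1}$ is a sum of copies of $\mathcal O_X(r-1-j,-j)$, and we use the Künneth formula.

* If $1\le j\le r-1$, then $\mathcal O_{\mathbb P^{r-1}}(-j)$ has no cohomology in any degree.
* If $j\ge r$, the cohomology of $\mathcal O_{\mathbb P^{r-1}}(-j)$ is concentrated in degree $r-1$. The complementary Künneth factor is $H^q(\mathbb P^m,\mathcal O(-q))$ with $q=j-r+1\ge1$. This vanishes, since nonvanishing would require both $q=m$ and $q\ge m+1$.

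This proves the claim. Put $Z_j=\ker(C_j\to C_{j-1})$. The claim and the exact sequences $0\to Z_{j+1}\to C_{j+1}\to Z_j\to0$ give injections
$$H^1(Z_1)\hookrightarrow H^2(Z_2)\hookrightarrow H^3(Z_3)\hookrightarrow\cdots .$$
These groups are eventually zero. Hence $H^1(Z_1)=0$, and $H^0(C_1)\to H^0(C_0)$ is surjective. ∎

**Proposition 6.2.** *Let $\mathfrak m$ be a maximal ideal of $R$, and let $\Omega$ be an algebraic closure of $R/\mathfrak m$. Suppose the triple $(I,J,K)$ has no obstruction over $\Omega$, and $J_{\mathfrak m}$ is generated by $r\ge1$ elements. Then $(Q_r)_{\mathfrak m}=0$.*

*Proof.* Put $U=\Omega\otimes_RI$ and $V=\Omega\otimes_RJ$. If either is zero, then $(IJ)_{\mathfrak m}=0$ by Nakayama's lemma, and we are done. Otherwise $1\le\dim V\le r$. Since $(Q_n)_{\mathfrak m}=0$ implies $(Q_{n+1})_{\mathfrak m}=0$, we may assume $r=\dim V$.

Let $W$ be the kernel of the surjection
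$$U\otimes_\Omega V\longrightarrow\Omega\otimes_R(IJ/K)=\Omega\otimes_RQ_1$$
induced by multiplication. Suppose $\lambda\otimes\mu$ vanishes on $W$, for some nonzero $\lambda\in U^*$ and $\mu\in V^*$. It then descends to a linear form $\theta$ on $\Omega\otimes_RQ_1$. Composing $\lambda,\mu,\theta$ with the canonical maps from $I,J,IJ$ gives an obstruction over $\Omega$, contrary to hypothesis. So Lemma 6.1 applies to $W$.

Multiplication also induces a surjection $\rho:\operatorname{Sym}^rU\otimes V\to\Omega\otimes_RQ_r$. The composite
$$\operatorname{Sym}^{r-1}U\otimes(U\otimes V)\longrightarrow\operatorname{Sym}^rU\otimes V\xrightarrow{\ \rho\ }\Omega\otimes_RQ_r$$
factors through $\operatorname{Sym}^{r-1}U\otimes(\Omega\otimes_RQ_1)$. It therefore vanishes on $\operatorname{Sym}^{r-1}U\otimes W$. By Lemma 6.1, $\rho=0$. Thus $\Omega\otimes_RQ_r=0$, and Nakayama's lemma gives $(Q_r)_{\mathfrak m}=0$. ∎

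**Proof of Theorem D.** Let $(I,J,K)$ be the triple of $f,g$. We must show that $(Q_r)_{\mathfrak m}=0$ for each maximal ideal $\mathfrak m$. If $S/\mathfrak mS$ is geometrically integral, this follows from Lemma 2.2 and Proposition 6.2. That proves (a).

In case (b), Theorem B shows that the same argument covers all $\mathfrak m$ of height at least two. At any other maximal ideal, $R_{\mathfrak m}$ is a field or a discrete valuation ring, so $I_{\mathfrak m}$ is zero or invertible. If it is zero, there is nothing to prove. If it is invertible, cancelling in the Dedekind–Mertens formula gives $K_{\mathfrak m}=(IJ)_{\mathfrak m}$, and hence $(Q_r)_{\mathfrak m}=0$. ∎

**Remark 6.3 (sharpness).** As is well known, the exponent $r$ cannot be lowered even for polynomials. Take $f$ of degree $1$ and $g$ of degree $r-1$, with independent indeterminate coefficients over a field. Then $I^nJ$ needs $(n+1)r$ generators, while $I^{n-1}K$ is generated by $n(r+1)$ elements. Equality forces $n\ge r$.

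Normality cannot be omitted from Theorem D(b). For $N\ge2$, let
$$R=\mathbb R[[x,y]]/(y^N-x^{N+1})\cong\mathbb R[[t^N,t^{N+1}]],\qquad S=\mathbb C\otimes_{\mathbb R}R .$$
The only branch field is $\mathbb R$, so $S$ is a content algebra by Theorem B. For $f=x+iy$ and $g=x-iy$ we have $I=J=\mathfrak m=(x,y)$ and $K=(x^2+y^2)$. The minimal number of generators of $\mathfrak m^j$ is $\min(j+1,N)$. So $\mathfrak m^{n+1}=\mathfrak m^{n-1}K$ forces $n\ge N$, although $c(g)$ has only two generators.
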